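# Infinite cascades of embedded kinks in the Ginzburg-Landau equation: Prescribed collapse times and the optimal rate of local dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct bounded solutions of the real Ginzburg-Landau equation on the line in which infinitely many pairs of kinks collapse, in any prescribed order and at exactly prescribed times $t_n$. The only condition is that $\sum_{m>n}(t_m-t_n)^{-1/2}$ be uniformly small. After each collapse the solution returns to a nearly equidistant array of kinks, always with the same spacing, so that it never coarsens. In particular, $N$ embedded pairs can collapse at one point in a time of order $N^2$, and this order is optimal. It follows that the square-root bounds of Gallay and Slijepčević, on the local dissipation and on the time spent away from equilibria, are sharp for this equation.

## 1. Introduction

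The zeros of a solution of the real Ginzburg-Landau equation
$$\partial_tv=\partial_x^2v+v-v^3,\qquad x\in\mathbf R,\tag{1.1}$$
mark the interfaces, or kinks, between the phases $\pm1$. Carr and Pego [CP] and Fusco and Hale [FH] found that distant kinks $z_j$ obey
$$\dot z_j\approx12\sqrt2\,\big(e^{-\sqrt2(z_{j+1}-z_j)}-e^{-\sqrt2(z_j-z_{j-1})}\big).\tag{1.2}$$
Eckmann and Rougemont [ER] carried this analysis to the line and described the collapse of a pair.

Rougemont [R] proved that the multi-kink shape is recovered after a collapse, and deduced that a finite cluster of kinks disappears pair by pair. He requires the shortest domain to be shorter than all others, at each step, by a factor which diverges with the number of kinks. The order of the collapses is then that of the model of [BDG], and his bound on the total time is exponential in the length of the cluster. Chen [Ch] later treated general collisions, and energy methods were developed in [OR, W]. Ancient solutions with finitely many kinks were built in [dPG].

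Some infinite sequences of collapses are known. In [ER], and in the fronts of Scheel [S], they occur farther and farther away. Embedded pairs can also collapse at one point forever, see [GS2, P]. In those examples the domains grow without bound, and a domain of length $\ell$ survives for a time of order $e^{\sqrt2\ell}$. In the other direction, Gallay and Slijepčević [GS1, GS2] showed that, up to time $\tau$, a bounded solution dissipates an energy $O(\sqrt\tau)$ in a fixed interval. It also spends a time $O(\sqrt\tau)$ away from the equilibria. To our knowledge, all previous examples are exponentially far from these bounds.

Here we show that the bounds are attained. We extend the finite cascades of [R] to infinite ones, with an arbitrary order of collapses and with collapse times which may grow almost as slowly as $n^2$.

The mechanism is the following. Near a periodic array, Eq.(1.2) is a backward heat equation for the domain lengths (the negative phase diffusion of [PM]). In reversed time, each collapse inserts two kinks, and the resulting compression spreads diffusively. The compression at time $t$ is thus of order $\sum_{t_m>t}(t_m-t)^{-1/2}$. The difficulty is that the errors in Eq.(1.2) act for an infinite time on infinitely many kinks whose spacing stays bounded. They must therefore be estimated relative to the velocities, in a scale invariant norm.

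## 2. Definitions and main results

Let $\alpha=\sqrt2$, $W(v)=(1-v^2)^2/4$, $h(x)=\tanh(x/\sqrt2)$ and $\sigma=\int h'^2$. For $\ell>\pi$, let $\varphi_\ell$ be the odd stationary solution of half period $\ell$ which is positive on $(0,\ell)$. Its first integral is
$$P(\ell)=W(\varphi_\ell)-\tfrac12\varphi_\ell'^2 .$$
We set $\varphi_\infty=h$ and $P(\infty)=0$.

A *configuration* is an increasing sequence $Z=(z_j)$, with gaps $\ell_j=z_j-z_{j-1}$. If $Z$ is finite, its two outer gaps are infinite. We define
$$|Z|=\inf_j\ell_j,\qquad g_j(Z)=P(\ell_{j+1})-P(\ell_j).$$
The *cell* of $z_j$ is the interval between the midpoints of the two adjacent gaps. Fix a smooth increasing $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(y)+\chi(-y)=1$. Following [CP, ER], we define $u_Z$ on the cell of $z_j$ by
$$u_Z(z_j+y)=(-1)^j\big[(1-\chi(y))\varphi_{\ell_j}(y)+\chi(y)\varphi_{\ell_{j+1}}(y)\big].\tag{2.1}$$
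When two neighboring kinks are removed, the others keep their labels, and $j\pm1$ refers to the remaining neighbors of $j$. The signs in Eq.(2.1) still alternate.

We write $\|\cdot\|$ for the norm of $L^2$ or $\ell^2$, and $\|f\|_*=\max\{\|f\|,\|f\|_\infty\}$. A periodic configuration has an even number of kinks per period. In the periodic case, sets are understood modulo the period and norms are taken over one period. Constants $C,c$ never depend on the period or on the number of kinks, and $C_L$ depends only on $L$.

Besides the maximum principle and parabolic regularity, we use two standard facts. First, two bounded solutions satisfy
$$(v-\bar v)_+(t)\le e^te^{t\partial_x^2}(v-\bar v)_+(0).\tag{2.2}$$
Second, by Angenent's theorem [A], the zeros in $x$ of a nonzero bounded solution are isolated. In a rectangle on whose vertical sides $v\neq0$, their number is non-increasing in time, and it drops across every time at which there is a multiple zero.

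**Definition 2.1.** *A collapse order is a sequence of pairs $i_n<j_n$, $n\ge1$, such that $i_n,j_n$ are consecutive elements of $\mathbf Z\setminus\bigcup_{m<n}\{i_m,j_m\}$. The nested order is $(i_n,j_n)=(1-n,n)$. A sequence $t_1<t_2<\dots$ is $\varepsilon$-sparse if*
$$\sum_{m>n}(t_m-t_n)^{-1/2}\le\varepsilon\quad\text{for all }n .$$

Our main result is:

**Theorem 2.2.** *For every sufficiently large $L$ there are $T_*<\infty$ and $0<\varepsilon\le(4T_*)^{-1/2}$ with the following property. For every collapse order and every $\varepsilon$-sparse sequence $(t_n)$, Eq.(1.1) has a solution $v:\mathbf R\times\mathbf R\to[-1,1]$ such that:*

1) *The zero set of $v$ consists of curves $x=\zeta_j(t)$, $j\in\mathbf Z$, ordered like their labels. The curves $\zeta_{i_n},\zeta_{j_n}$ exist for $t\le t_n$ and meet at time $t_n$. Any other curve exists for all $t$. The meeting points are the only multiple zeros.*
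2) *If $|t-t_n|\ge T_*$ for all $n$, there is a configuration $Z(t)$ with*
$$\sup_j|\ell_j-L|\le1/L,\qquad\|v(t)-u_{Z(t)}\|_*\le e^{-\alpha L}.$$
3) *For the nested order, $v$ is even in $x$, all collapses occur at $x=0$, and $\max_{|x|\le L}|v(x,t_n)|\ge1/2$.*

The estimates for a single collapse also give the following form of the relaxation theorem of [R].

**Theorem 2.3.** *For every $\rho>0$ there is an $A<\infty$ such that the following holds. Let $Y$ be an interval of length $d\ge A$, and let $Z$ be a finite or periodic configuration with*
$$|Z|\ge d+A,\qquad\operatorname{dist}(Y,Z)\ge d+A,\qquad\|g(Z)\|\le P(d+A).$$
*Let $v(0)$ be continuous, with $|v(0)|\le1$ and $\|(v(0)-u_Z)\mathbf 1_{Y^c}\|_*\le1/A$. Then $\|v(T)-u_Z\|_*\le\rho$ for some $T\le Ae^{\alpha d}$.*

**Proofs.** See Section 5.

**Remark 1.** In Theorem 2.2 all domains have almost the same length between collapses. This is the regime excluded by the non-degeneracy condition of [R].

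**Remark 2.** Take two kinks, fix $d$ and let $|Z|\to\infty$. Then Theorem 2.3, followed by Proposition 3.3 below, gives Theorem 2.3 of [R] without any sign condition in $Y$. For a fixed number of kinks, results of this kind go back to [Ch]. What we need here is uniformity in that number, in the $\ell^2$ norm.

## 3. Dynamics of arbitrarily many kinks

This section follows the method of [CP, ER]. We give proofs because we need errors which are small compared with $\|g(Z)\|$. Configurations are finite or periodic, with $|Z|\ge\Gamma$ for a large absolute constant $\Gamma$. Let $\langle f,\tau\rangle=\int_{\mathbf R}f\tau$ and
$$\tau_j=(-1)^jh'(\cdot-z_j),\qquad e_j=e^{-\alpha|\cdot-z_j|/2},\qquad\eta=e^{-\alpha|Z|/4},$$
$$\mathcal L_Z=\partial_x^2+1-3u_Z^2,\qquad r_Z=u_Z''+u_Z-u_Z^3.$$
By Schur's test, $w\mapsto(\langle w,e_j\rangle)_j$ is uniformly bounded from $L^2$ to $\ell^2$, and so is its adjoint.

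**Lemma 3.1.** *The following bounds hold:*

1) *$P(\ell)=16e^{-\alpha\ell}(1+O(e^{-\ell/2}))$ and $P'(\ell)=-\alpha P(\ell)(1+O(e^{-\ell/2}))$.*
2) *$\partial_\ell\varphi_\ell$, $\varphi_\ell-h$ and their first $y$-derivatives are bounded by $Ce^{-\alpha(\ell-|y|)}$.*
3) *$|\mathcal L_Z\tau_j|+|\partial_{z_j}u_Z+\tau_j|\le C\eta e_j$.*
4) *$\|r_Z\|\le C\|g\|$ and $\|(\langle r_Z,\tau_j\rangle+g_j)_j\|\le C\eta\|g\|$.*

**Proof.** In terms of the elliptic parameter $m$,
$$\varphi_\ell(y)=\sqrt{\tfrac{2m}{1+m}}\operatorname{sn}\Big(\tfrac y{\sqrt{1+m}}\Big),\qquad\ell=2\sqrt{1+m}\,K(m),\qquad P=\tfrac14\Big(\tfrac{1-m}{1+m}\Big)^2.$$
The expansion $K=\frac12\log\frac{16}{1-m}+O\big((1-m)\log\frac1{1-m}\big)$, which may be differentiated, gives 1).

The function $\psi=\partial_\ell\varphi_\ell$ satisfies $|\psi''|\le2|\psi|$, $\psi(0)=0$ and $\psi'(0)=-P'(\ell)/\varphi_\ell'(0)$. This bounds $\psi$ and $\psi'$, and integration from $\ell$ to $\infty$ completes 2).

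For 3), note that $\mathcal L_Z\tau_j=3(h^2(\cdot-z_j)-u_Z^2)\tau_j$. On the cell of $z_j$, use 2) with $|y|\le\ell/2$. Off this cell, $\tau_j$ and $\partial_{z_j}u_Z$ are $O(e^{-\alpha|x-z_j|})$, and $|x-z_j|\ge|Z|/2$.

Finally, $r_Z$ vanishes outside the intervals $|x-z_j|\le1$. On such an interval $|r_Z|\le C|g_j|$, because $\varphi_\ell$ depends smoothly on $\varphi_\ell'(0)=(\frac12-2P(\ell))^{1/2}$. Also $|u_Z'-\tau_j|\le C\eta$ there. The integral of $r_Zu_Z'=(\frac12u_Z'^2-W(u_Z))'$ over the cell is exactly $-g_j$. This gives 4). ∎

We call $v=u_Z+w$ an *orthogonal decomposition* if $\langle w,\tau_j\rangle=0$ for all $j$.

**Lemma 3.2.** *If $\|v-u_{Z^0}\|_*$ is small enough, $v$ has a locally unique orthogonal decomposition. It depends smoothly on $v$, and $\|Z-Z^0\|+\|w\|_*\le C\|v-u_{Z^0}\|_*$. For every orthogonal decomposition, $\int w\mathcal L_Zw\le-c\|w\|^2$.*

**Proof.** The map $Z\mapsto(\langle v-u_Z,\tau_j\rangle)_j$ has derivative $\sigma\,\mathrm{Id}+O(\eta+\|v-u_Z\|_*)$. The first claims follow by contraction.

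For the last, take a partition $\sum\chi_j^2=1$ with $|\chi_j'|\le C/|Z|$ and $\chi_j$ supported within $|Z|/4$ of the cell of $z_j$. Then
$$\int w\mathcal L_Zw=\sum_j\int\chi_jw\,\mathcal L_Z(\chi_jw)+O(|Z|^{-2})\|w\|^2.$$
On the support of $\chi_j$ we have $u_Z^2=h^2(\cdot-z_j)+O(\eta)$. Moreover $\sum_j\langle\chi_jw,\tau_j\rangle^2\le C\eta\|w\|^2$. The claim follows, since $\partial_x^2+1-3h^2\le-3/2$ on the orthogonal complement of its kernel $\mathbf Rh'$. ∎

**Proposition 3.3.** *There is a $\rho_1>0$ such that an orthogonal decomposition of a solution, with $\|w(0)\|_*\le\rho_1$, persists as long as $|Z(t)|\ge\Gamma$ and $\|g(Z(t))\|\le\rho_1$. It satisfies*
$$\|\sigma\dot Z-g\|\le C(\eta+\|w\|_*)(\|g\|+\|w\|),\tag{3.1}$$
$$\|w(t)\|_*\le C\big(\|g(Z(t))\|+e^{-ct}\|w(0)\|_*\big).\tag{3.2}$$

**Proof.** Suppose that $\|w\|_*$ is below a small absolute constant. We have
$$\partial_tw=r_Z+\mathcal L_Zw-3u_Zw^2-w^3-\sum_i\dot z_i\partial_{z_i}u_Z.\tag{3.3}$$
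Insert this in $\langle\partial_tw,\tau_j\rangle=\dot z_j\langle w,\tau_j'\rangle$. The matrix $\langle\tau_i,\tau_j\rangle$ equals $\sigma\,\mathrm{Id}+O(\eta)$, so Lemma 3.1 gives Eq.(3.1).

Let $X=\|w\|$ and $\gamma=\|g\|$. Multiplying Eq.(3.3) by $w$ gives $\dot X\le-2cX+C\gamma$. Also $|\dot\gamma|\le C\eta\|\dot Z\|\le C\eta(X+\gamma)$. For $B$ large and then $\eta$ small, it follows that
$$\frac d{dt}(X-B\gamma)\le-c(X-B\gamma).$$
This is Eq.(3.2) for the $L^2$ norm.

By Gronwall's inequality, the right side of Eq.(3.2) bounds $X+\gamma$ on the whole interval $[(t-1)_+,t]$. Since $\|(\partial_t-\partial_x^2)w\|\le C(X+\gamma)$, Duhamel's formula on this interval gives the $L^\infty$ bound. For small $\rho_1$, Eq.(3.2) and continuity justify the initial assumption. ∎

**Corollary 3.4.** *Let $D$ be large, $|Z|\ge D$ and $\|g(Z)\|\le P(D)$. Then*
$$\|v(t)-u_Z\|_*\le C\big(\|v(0)-u_Z\|_*+(1+t)P(D)\big)$$
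*as long as the right side is below a small absolute constant.*

**Proof.** While $\|Z(t)-Z\|\le1$ we have $\|g(Z(t))\|\le CP(D)$. Integrate Eq.(3.1), using Eq.(3.2). ∎

## 4. Applications of Theorem 2.2

Fix $L$ as in Theorem 2.2, and consider solutions with $|v|\le1$ for $t\ge0$. We call $t\ge2$ a *central collapse time* if
$$v(0,t)=\partial_xv(0,t)=0,\qquad\max_{|x|\le L}|v(x,t)|\ge\tfrac12.$$
Let
$$\mathcal D(\tau)=\int_1^\tau\!\!\int_{-1}^1(\partial_tv)^2\,dx\,dt.$$
Let $\Theta_\delta(\tau)$ be the measure of the set of $t\in[1,\tau]$ at which $v(t)$ has distance at least $\delta$, in $C([-L,L])$, from all bounded stationary solutions.

**Lemma 4.1.**

1) *([GS2]) $\mathcal D(\tau)\le C\sqrt\tau$ and $\Theta_\delta(\tau)\le C(L,\delta)\sqrt\tau$.*
2) *There are $\delta,c_L>0$ such that, if $t$ is a central collapse time, then $[t-1,t]$ contributes at least $c_L$ to both $\mathcal D$ and $\Theta_\delta$.*

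**Proof.** All derivatives of $v$ are uniformly bounded for $t\ge1$, and
$$(\partial_tv)^2=-\partial_t\big(\tfrac12(\partial_xv)^2+W\big)+\partial_x^2\big(\tfrac12(\partial_xv)^2-W\big).$$
Integrating against a cutoff of width $r+\sqrt\tau$, we bound the dissipation in $[-r,r]\times[1,\tau]$ by $C(r+\sqrt\tau)$. By compactness, there is an $r=r(L,\delta)$ such that each time $t\ge2$ counted by $\Theta_\delta$ forces a dissipation of at least $1/r$ in $[-r,r]\times[t-1,t]$. This proves 1).

Suppose the bound on $\mathcal D$ in 2) fails. Then some limit of time translates has a central collapse and is stationary in a rectangle ending at the collapse point. Having a double zero, it vanishes in this rectangle, which contradicts the isolation of zeros. Similarly, no limit of profiles at central collapse times agrees with a stationary solution on $[-L,L]$. Since $\partial_tv$ is bounded, this gives the bound on $\Theta_\delta$. ∎

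We fix this $\delta$.

**Theorem 4.2.**

1) *The least time in which a solution can have $N\ge2$ central collapses, at mutual time distances at least 1, is of exact order $N^2$.*
2) *The suprema of $\mathcal D(\tau)$ and of $\Theta_\delta(\tau)$ over all solutions are of exact order $\sqrt\tau$ as $\tau\to\infty$.*
3) *For each $\beta>0$ there is one solution for which $\mathcal D(\tau)$ and $\Theta_\delta(\tau)$ exceed a positive multiple of $\sqrt\tau/(\log\tau)^{1+\beta}$ for all large $\tau$.*
4) *For each positive function $\psi(\tau)\to0$ there is a solution for which neither $\mathcal D(\tau)$ nor $\Theta_\delta(\tau)$ is $O(\psi(\tau)\sqrt\tau)$.*

**Proof.** Lemma 4.1 and a time translation give the lower bound in 1) and the upper bounds in 2). For the other claims we use Theorem 2.2 with the nested order, so it suffices to exhibit sparse sequences.

For 1) and 2), take $N$ times with spacing $16N/\varepsilon^2$. Their sums in Definition 2.1 are at most $\varepsilon/2$. Complete them by a sufficiently fast growing sequence.

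For 3), take $t_n=Bn^2\log^{2+2\beta}(n+1)$. Then $t_m-t_n\ge B(m^2-n^2)\log^{2+2\beta}(m+1)$. Splitting the sum at $m=2n$ bounds it by $C(\beta)B^{-1/2}$, and we take $B$ large.

For 4), choose $\tau_{i+1}\ge4\tau_i$ so that the numbers $\delta_i=\psi(2\tau_i)^{1/2}+\tau_i^{-1/2}$ have sum at most $\varepsilon/2$. Divide $[\tau_i,2\tau_i)$ into $\lfloor\delta_i\sqrt{\tau_i}\rfloor$ equal parts and take their left endpoints. Each sum in Definition 2.1 is at most $2\sum\delta_i$. ∎

**Remark.** For central collapses, 1) gives the necessary condition $(t_{n+k}-t_n)^{-1/2}\le C_L/k$. Theorem 2.2 asks that these numbers be summable in $k$. We do not decide whether summability itself is necessary.

## 5. Proofs of Theorem 2.2 and of Theorem 2.3

The proof of Theorem 2.2 has three parts. We first follow one collapse, forward in time. We then bound, backward in time, all motions of kinks which are compatible with the errors of Section 3. Finally, a fixed point argument shows that one of these motions comes from a solution of Eq.(1.1).

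Let $T_d=\sigma/(2\alpha P(d))$.

**Proposition 5.1.** *For every $\rho\in(0,\frac14)$ there is an $A$ such that the following holds. Let $Z$ have a gap of length $d\ge A$ and midpoint $x_0$, on which $u_Z<0$. Let $Z'$ consist of the other kinks. Assume that all other gaps are at least $d+A$, and that the components of $g(Z)$ indexed by $Z'$ have norm at most $P(d+A)$. Let $I=[x_0-d,x_0+d]$. If $|v(0)|\le1$ and $\|v(0)-u_Z\|_*\le1/A$, then:*

1) *For $t\le100T_d$, we have $|v-u_{Z'}|\le\rho$ outside $I$ and $v\ge\frac12$ on $\partial I$.*
2) *For $t\le T_d/2$, we have $\min_Iv<0$.*
3) *For $2T_d\le t\le100T_d$, we have $\|v-u_{Z'}\|_*\le\rho$ and $\min_Iv>0$.*

**Proof.** Let $x_0=0$. We choose first a large $a_0$ and then $A$. Put $\mu=e^{-\alpha a_0/4}+1/A$. The symbol $o(1)$ refers to $A\to\infty$.

*Approach.* Let $a(t)$ be the distinguished gap in the orthogonal decomposition. Suppose that $a_0\le a\le d+1$, and that its midpoint and the other kinks have moved by at most 1 in norm. By Proposition 3.3, $\sigma\dot Z$ equals $\pm P(a)$ on the pair and $0$ elsewhere, up to an error of norm
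$$C\big(P(a)^{5/4}+P(d+A)+e^{-ct}/A\big).\tag{5.1}$$
The last term has integral $O(1/A)$. Hence some function $\tilde a=a+O(1/A)$ satisfies
$$\sigma\,d\tilde a/dt=-2P(\tilde a)(1+O(\mu)).$$
So $a$ reaches $a_0$ at a time $t'=T_d(1+O(\mu))$, and the integral of (5.1) up to $t'$ is $O(\mu)$. This justifies the assumptions just made, and gives $\|w(t')\|_*\le C\mu$. It proves 2), and also 1) for $t\le t'$.

*Collapse.* Let $\bar v$ be the solution with $\bar v(t')=u_{Z'(t')}+w(t')$. By Corollary 3.4, $\|\bar v-u_{Z'}\|_*\le C\mu$ until time $100T_d$. Let $\delta=v-\bar v$. Lemma 3.1 gives
$$\|\delta(t')\|_*\le C(a_0),\qquad\|\delta(t')\mathbf 1_{|x|>d/2}\|_*=o(1).$$
By Eq.(2.2), $\|\delta(t)\mathbf 1_{I^c}\|_*=o(1)$ for bounded $t-t'$.

Let $q_0$, $V$ and $T_1=T_1(a_0)$ be as in Lemma A.1. We have $v(t')\ge V(0)$ for $|x|\le3d/2$. Thus, for any fixed $T_2>T_1$ and large $A$, Eq.(2.2) gives $v\ge3/4$ on $I\times[t'+T_1,t'+T_2]$. The same bound holds for $\bar v$. Since
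$$\partial_t\delta=\partial_x^2\delta+(1-v^2-v\bar v-\bar v^2)\delta,$$
we obtain on this time interval
$$(\partial_t-\partial_x^2+\tfrac12)|\delta|\le2|\delta|\mathbf 1_{I^c}.$$
Therefore
$$\|\delta(t'+T_2)\|_*\le C(a_0)e^{T_1-(T_2-T_1)/2}+o(1)\le\mu$$
for a suitable $T_2(a_0)$. Corollary 3.4, applied to $v$ from time $t'+T_2<2T_d$, finishes the proof. ∎

**Proof of Theorem 2.3.** We may assume $u_Z>0$ on $Y$. Form $\hat Z$ by adding one kink at distance $B$ on each side of $Y$. Let $v^\pm$ be the solutions with
$$v^-(0)=\min\{v(0),u_{\hat Z}\},\qquad v^+(0)=\max\{v(0),u_Z\}.$$
For $A\ge B$, Lemma 3.1 gives
$$\|v^-(0)-u_{\hat Z}\|_*+\|v^+(0)-u_Z\|_*\le C(e^{-\alpha B}+1/A).$$
Take $B$ and then $A$ large, and let $T=2T_{d+2B}$. Proposition 5.1 for $v^-$ and Corollary 3.4 for $v^+$ give $\|v^\pm(T)-u_Z\|_*\le\rho/2$. The claim follows from $v^-\le v\le v^+$. ∎

We turn to Theorem 2.2. From now on, $\rho$ in Proposition 5.1 is a small absolute constant, and $L$ is large.

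We first realize $M$ collapses with periodic data. Labels are taken modulo $2Q$, where $Q$ is as large as needed, and the spatial period is $(2Q-2M)L$. Put $t_0=t_1-\varepsilon^{-2}-M$, $T=T_{L/4}$ and
$$U_n=[t_n+9T,\,t_{n+1}-T]\quad(0\le n<M),\qquad U_M=\{t_M+9T\}.$$
With $c$ as in Eq.(3.2), let
$$\kappa=e^{-L/20},\qquad\omega_n(t)=e^{-c(t-t_n-8T)}.$$
On $U_n$ we have $\omega_n\le e^{-cT}$, which is doubly exponentially small in $L$.

**Definition 5.2.** *A pseudo-orbit is a family of periodic configurations $Z(t)$, $t\in\bigcup U_n$, in which the first $n$ pairs are absent on $U_n$, such that:*

1) *$Z(t_M+9T)=L(\mathbf Z+\frac12)$, with the least positive label at $L/2$.*
2) *On $U_n$, $Z$ is $C^1$ and*
$$\|\sigma\dot Z-g(Z)\|\le\kappa\|g(Z)\|+\omega_n.\tag{5.2}$$
3) *$Z(t_n-T)$ is obtained from $Z(t_n+9T)$ in two steps. One adds a vector $p_n$ with $\|p_n\|\le1$. One then inserts the kinks $i_n,j_n$, centered in the gap determined by their labels, at a mutual distance $d_n\in[L/4-1,L/4+1]$.*

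The estimates below proceed backward in time. They also hold for a pseudo-orbit defined only after some time, as far as it is defined.

Insertions shift the position of a gap in the sequence, so we use a spatial variable. Let $\xi=x/L$ and $\xi_j=z_j/L$, and define
$$k_Z(\xi)=L-L^2/\ell_j\quad\text{on }(\xi_{j-1},\xi_j).$$
Let $\psi_j$ be the piecewise linear hat function at $\xi_j$, multiplied by the density of kinks $1-k_Z/L$. Then $\int\psi_j=1$. If $Z$ depends on a parameter $s$, conservation of the number of kinks and direct differentiation give
$$\partial_sk_Z=\partial_\xi\sum_j\frac{dz_j}{ds}\psi_j,\qquad\partial_\xi k_Z=\sum_j\frac{L^2(\nabla\ell)_j}{\ell_j\ell_{j+1}}\,\delta_{\xi_j},\tag{5.3}$$
where $(\nabla\ell)_j=\ell_{j+1}-\ell_j$.

The next lemma covers the nonlinear stage which follows an insertion.

**Lemma 5.3.** *Suppose $Z^+=Z(t_n+9T)$ satisfies $\|\ell^+-L\|_\infty\le1/L$ and $\|\nabla\ell^+\|\le L^{-20}$. Then there is a time $t_n'\in[t_n-T-C_L,\,t_n-T]$ such that, with $Z^-=Z(t_n')$:*

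1) *$|Z|\ge L/4-C$ and $\|g\|\le CP(L/4)$ on $[t_n',t_n-T]$.*
2) *$\|\nabla\ell^-\|\le CL^{-2}$ and $\|\ell^--L\|_\infty\le\|\ell^+-L\|_\infty+CL^{-2}$.*
3) *$\|k_{Z^-}-k_{Z^+}\|\le CL^{-2}$, and $k_{Z^-}-k_{Z^+}=k_1+\partial_\xi k_2$ with $\|k_1\|_1+\|k_2\|\le C_L$.*

**Proof.** Take a block of $N=\lceil L^{14}\rceil$ consecutive gaps of $Z^+$ which contains the gap of insertion. Replace it by $N+2$ equal gaps, and call the result $Z^*$. All old and new gaps of the block agree up to $CL^{-13}$. Hence
$$\|\nabla\ell^*\|\le CL^{-13},\qquad\|g(Z^*)\|\le CP(L)L^{-13},\qquad\|Z(t_n-T)-Z^*\|\le H:=CL^8.$$
Let $y=Z-Z^*$ and
$$E(y)=\sum_j\int_{\ell_j^*}^{\ell_j}\big(P(\ell_j^*)-P(l)\big)\,dl .$$
This function is convex, its terms are non-negative, and its gradient is $G=g(Z)-g(Z^*)$.

At time $t_n-T$, the three short gaps contribute at most $CP(L/4)$ to $E$, and the others at most $CP(L)$ in total. While $E\le CP(L/4)$, inspection of each term gives $|Z|\ge L/4-C$ and then $\|G\|^2\le CP(L/4)E$. So 1) holds as long as $E$ decreases in reversed time.

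Let a prime denote $-d/dt$. By Eq.(5.2),
$$\|\sigma y'+G\|\le\kappa\|G\|+CP(L)L^{-13}.$$
Suppose $E\ge P(L)L^{-4}$ and $\|y\|\le2H$. Convexity gives $G\cdot y\ge E$, so $\|G\|\ge E/(2H)\ge cP(L)L^{-12}$. Consequently
$$\sigma E'\le-\tfrac12\|G\|^2\le-\frac{E\|G\|}{4H}\le-\frac{E^2}{8H^2},\qquad\sigma(\|y\|^2)'\le4\kappa H\|G\|.$$
Since $\log E$ varies by at most $CL$, we get $\int\|G\|\,dt\le CHL$. Thus $\|y\|^2\le H^2(1+C\kappa L)<4H^2$. It follows that $E$ reaches $P(L)L^{-4}$ within a time $C_L$, and this defines $t_n'$.

Each term of $E$ is at least $cP(L)\min\{1,(\ell_j-\ell_j^*)^2\}$. So $\|\ell^--\ell^*\|\le CL^{-2}$, which gives 2).

For 3), let $k_1=k_{Z^*}-k_{Z^+}$. It is supported in the block and bounded by $CL^{-13}$, so $\|k_1\|\le CL^{-6}$ and $\|k_1\|_1\le CL$. Integrating Eq.(5.3) along the segment from $Z^*$ to $Z^-$ gives $k_{Z^-}-k_{Z^*}=\partial_\xi k_2$ with $\|k_2\|\le CH$.

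Finally, pass from $k_{Z^*}$ to $k_{Z^-}$ by first moving the jumps and then changing the values. The jumps move by at most $2H/L$, so the first step has $L^2$ norm at most $C(H/L)\|\nabla\ell^*\|\le CL^{-6}$. The second has norm at most $C\|\ell^--\ell^*\|$. ∎

We set $T_*=10T+C_L$, with $C_L$ from this lemma, and we require $\varepsilon^{-2}\ge4T_*$. The central estimate is the following.

**Proposition 5.4.** *Let $\varepsilon$ be small, depending only on $L$, and let $Q$ be large. Then every pseudo-orbit satisfies $|Z|\ge L/4-C$ and $\|g\|\le CP(L/4)$. On each interval $[t_n+9T,\,t_{n+1}-T_*]$ it satisfies*
$$\|\ell-L\|_\infty+\|\nabla\ell\|\le CL^{-7/4}.$$

**Proof.** Remove the intervals $(t_m',t_m+9T)$ from the time axis. On the rest, use the variable $s$ defined by $ds=-\sigma^{-1}|P'(L)|\,dt$. The removed intervals become points $0=s_M<\dots<s_1$, and the initial time becomes $s_0$. Since $t_{n+1}-t_n\ge4T_*$,
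$$s_n-s_m\ge(t_m-t_n)/C_L\qquad(m>n).\tag{5.4}$$
We argue by continuity in $s$. Assume that $\|\ell-L\|_\infty\le1/L$ on $[0,\bar s]$, and that Lemma 5.3 applies at each $s_m\le\bar s$. All functions of $s$ are set to zero for $s<0$.

Put $q=\nabla\ell$ and $b=\|q\|$. Between the points $s_m$, Lemma 3.1 and Eq.(5.2) give
$$\frac{dZ}{ds}=q+f_1+f_2,\qquad\|f_1\|\le Cb/L,\qquad\|f_2\|\le\omega,\tag{5.5}$$
where $\omega(s)=L^{-30}e^{-(s_n-s)}$ on $[s_{n+1},s_n)$.

*Low frequencies.* Let $R=\sqrt L$ and $\vartheta_R=R^{-1}\vartheta(\cdot/R)$, where $\vartheta$ is a smooth probability density supported in $[-1,1]$. Put $K=\vartheta_R*k_Z$. By Eq.(5.3),
$$\partial_sK=\partial_\xi^2K+\partial_\xi F,\qquad\|F\|\le C(b/R+\omega),\tag{5.6}$$
where $F=\vartheta_R*\big(\sum_j\frac{dz_j}{ds}\psi_j-\partial_\xi k_Z\big)$.

To check the bound, note that $L^2/(\ell_j\ell_{j+1})=1+O(L^{-2})$. Since $\int\psi_j=1$, the function $\vartheta_R*(\psi_j-\delta_{\xi_j})$ is $O(R^{-2})$, with support of length $O(R)$. By Schur's test, the main term $\sum q_j\vartheta_R*(\psi_j-\delta_{\xi_j})$ of $F$ has norm at most $Cb/R$. The other terms have norm at most $C(b/L+\omega)$.

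Let $J_m$ be the jump of $K$ at $s_m$. If $(Q-M)^2\ge s_0$, the heat kernel on our circle satisfies, for times up to $s_0$, the same $L^p$ bounds as on the line. Lemma 5.3 therefore gives
$$\begin{aligned}\|\partial_\xi e^{s\partial_\xi^2}J_m\|&\le\min\{CL^{-2}(1+s)^{-1/2},\,C_L(1+s)^{-3/4}\},\\ \|e^{s\partial_\xi^2}J_m\|_\infty&\le\min\{CL^{-2},\,C_Ls^{-1/2}\}.\end{aligned}\tag{5.7}$$

*High frequencies.* We recover $b$ from $K$ by a damping estimate, a device familiar from the stability theory of periodic waves [JZ]. We have
$$\partial_\xi K(\xi)=\sum_jq_j(1+O(L^{-2}))\vartheta_R(\xi-\xi_j),\qquad\sum_j\vartheta_R(\xi-\xi_j)\ge\tfrac12.$$
For $\xi\in[\xi_i,\xi_{i+1}]$, replace $q_j$ by $q_i$ in the first sum. Since $\|q_{\cdot+l}-q\|\le|l|\,\|\nabla q\|$, this gives
$$b\le C\|\partial_\xi K\|+CR\|\nabla q\|.$$
Hence $\|\nabla q\|^2\ge cR^{-2}(b^2-Cb\|\partial_\xi K\|)$.

By Eq.(5.5), $dq/ds$ is the discrete Laplacian of $q+f_1+f_2$. Thus
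$$b\frac{db}{ds}\le-\tfrac12\|\nabla q\|^2+CL^{-2}b^2+4b\omega.$$
Since $L^{-2}\ll R^{-2}$, we obtain $db/ds\le-\lambda b+C\lambda\|\partial_\xi K\|+4\omega$ with $\lambda=c/L$. Just after each jump $b\le CL^{-2}$. Therefore
$$b(s)\le C\sum_{s_m\le s}L^{-2}e^{-\lambda(s-s_m)}+C\int_0^s\lambda e^{-\lambda(s-s')}\big(\|\partial_\xi K\|+L\omega\big)\,ds'.\tag{5.8}$$

*Closing the estimate.* Let $\mathcal N$ be the norm of Appendix B, based at $\bar s$, and put
$$S=L^{-29}+\sum_{s_m\le\bar s}\min\{L^{-7/4},\,C_L(\bar s-s_m)^{-1/2}\}.$$
By Lemma B.1, 3), the following three functions have $\mathcal N$-norm at most $CS$: the function $L\omega$, the sum in Eq.(5.8), and $\sum_{s_m\le s}\|\partial_\xi e^{(s-s_m)\partial_\xi^2}J_m\|$.

Apply Lemma B.1, 2) to Eq.(5.8) and to Duhamel's formula for Eq.(5.6). We find
$$\mathcal N(b)\le CS+C\mathcal N(\|\partial_\xi K\|),\qquad\mathcal N(\|\partial_\xi K\|)\le CS+CR^{-1}\mathcal N(b).$$
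These norms are finite. For large $L$, both of them, and also $\mathcal N(\|F\|)$, are therefore at most $CS$.

The operator $\partial_\xi e^{s\partial_\xi^2}$ has norm at most $Cs^{-3/4}$ from $L^2$ to $L^\infty$. Also $\lambda e^{-\lambda s}\le C\lambda^{1/4}s^{-3/4}$. So Lemma B.1, 1), with Eq.(5.7) and Eq.(5.8), gives
$$\|K(\bar s)\|_\infty\le CS,\qquad b(\bar s)\le CL^{-1/4}S.$$
Since $\|k_Z-K\|_\infty\le C\sqrt R\,b$, we conclude that
$$\|\ell(\bar s)-L\|_\infty+b(\bar s)\le CS.$$

By Eq.(5.4) and sparseness, the jumps other than the most recent one contribute at most $C_L\varepsilon$ to $S$. Choose $\varepsilon$ so that $C_L\varepsilon\le L^{-29}$. Then $S\le2L^{-7/4}$, which improves the assumed bound on $\ell-L$.

As $\bar s\uparrow s_n$ with $n\ge1$, sparseness at the index $n$ controls all the jumps, and $S\le2L^{-29}$ in the limit. So Lemma 5.3 applies at $s_n$. By its statement 2), the bound $\|\ell-L\|_\infty<1/L$ survives the jump, and the argument continues up to $s_0$. On the intervals $[t_n',t_n-T]$ we use statement 1) of that lemma. ∎

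**Proof of Theorem 2.2.** We select the initial condition by a topological argument, as is done for unstable multi-solitons in [CMM].

*The data.* By Proposition 5.4, the initial configurations $Z(t_0+9T)$ of all pseudo-orbits lie in a compact convex set $\mathcal B_0$ of configurations with gaps in $[L-1,L+1]$. Let
$$\mathcal B=\mathcal B_0\times[L/4-1,L/4+1]^M.$$
For $X=(Z^0,d_1,\dots,d_M)\in\mathcal B$, let $v$ be the solution with $v(t_0+9T)=u_{Z^0}$. We call $X$ *regular up to* $t\in\bigcup U_n$ if the following two conditions hold.

- On the intervals $U_n$, up to time $t$, $v$ has a continuous orthogonal decomposition starting from $Z^0$, with $|Z|\ge L/5$ and $\|g\|\le P(L/5)$.
- At each time $t_n-T<t$, $n\ge1$, the $n$-th pair has a gap in $[L/4-1,L/4+1]$, and $(-1)^{j_n}v$ satisfies the hypotheses of Proposition 5.1 for this pair. The decomposition is restarted at $t_n+8T$ from the configuration $Z'$ of that proposition.

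The restart is possible because $4<e^\alpha<4.2$. Indeed, $2T_d<9T$ and $10T<100T_d$ whenever $|d-L/4|\le1$.

By Proposition 3.3, regular data satisfy Eq.(5.2). By continuous dependence on the data and Lemma 3.2, the set of regular pairs $(X,t)$ is closed, and $Z,\dot Z$ are continuous on it. On this set define
$$\theta(X,t)=\frac{\sigma\dot Z-g(Z)}{\kappa\|g(Z)\|+\omega_n(t)}\qquad(t\in U_n).$$
For $X$ regular up to $t_n+9T$, let $I_n$ be the interval of Proposition 5.1, and define
$$p_n(X)=Z'(t_n-T)-Z(t_n+9T),\qquad\mu_n(X)=\min_{I_n}\,(-1)^{j_n}v(\cdot,t_n).$$
Then $\|\theta\|\le1$ and $\|p_n\|\le C\rho\le1$. By Tietze's theorem we extend $\theta,p_n,\mu_n$ continuously to all $X\in\mathcal B$ and all $t\in\bigcup U_n$, keeping these bounds.

*The fixed point.* Given $X$, start from the final configuration of Definition 5.2 and solve backward the equation
$$\sigma\frac{d\tilde Z}{dt}=g(\tilde Z)+\theta(X,t)\big(\kappa\|g(\tilde Z)\|+\omega_n(t)\big),\tag{5.9}$$
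using $p_n(X)$ and $d_n$ at the insertions. The right side is locally Lipschitz in $\tilde Z$. The solution is a pseudo-orbit, so by Proposition 5.4 it exists down to $t_0+9T$. Let $\Pi$ be the projection of $\mathbf R$ onto $[L/4-1,L/4+1]$. The map
$$X\mapsto\big(\tilde Z(t_0+9T),\ (\Pi(d_n+\mu_n(X)))_{n\le M}\big)$$
is continuous from $\mathcal B$ to itself. Let $X$ be a fixed point, given by Brouwer's theorem.

We claim that $X$ is regular throughout, with $Z=\tilde Z$. The two configurations agree initially. While $X$ is regular, both solve Eq.(5.9), so they continue to agree. The bounds of Proposition 5.4 are strictly stronger than those defining regularity. Hence regularity persists to the end of the current interval $U_{n-1}$.

At that time the $n$-th pair has gap $d_n$, and all other gaps are at least $3L/8-C$. The other components of $g$ have norm at most $CP(3L/8)$, and $\|w\|_*\le CP(L/4)$. So Proposition 5.1 applies. Then $p_n(X)$ is the true displacement, whence $Z=\tilde Z$ at time $t_n+9T$. The claim follows by induction.

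If $d_n=L/4-1$, then $2T_{d_n}<T$, so $\mu_n>0$. If $d_n=L/4+1$, then $T<T_{d_n}/2$, so $\mu_n<0$. The equation $d_n=\Pi(d_n+\mu_n)$ therefore forces
$$\min_{I_n}\,(-1)^{j_n}v(\cdot,t_n)=0,\qquad n=1,\dots,M.\tag{5.10}$$
For the nested order we perform the whole construction, including the extensions, in the subspace $z_{1-j}=-z_j$. Then $v$ is even and $I_n$ is centered at $0$.

*The limit $M\to\infty$.* Let $Q-M\to\infty$ as well. Translate each solution so that $z_0(t_1-T)\in[-L,0]$; in the nested case this already holds. At time $t_1-T$ all gaps lie in $[L/5,2L]$. The kinks have bounded speed on the intervals $U_n$, and move by at most $L$ during each collapse. So on bounded time intervals their displacements are bounded, uniformly in $j$ and $M$.

Along a subsequence, each interval $I_n$ converges, and the solutions converge locally, with all derivatives, to a solution $v$ on $\mathbf R\times\mathbf R$.

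At the times considered in statement 2), Proposition 5.4 and Eq.(3.2) give
$$\|w\|_*\le C\big(P(L)L^{-7/4}+e^{-cT}\big)\le e^{-\alpha L}.$$
Statement 2) follows by Fatou's lemma.

Consider the rectangles $I_n\times(t_n-T,t_n+9T)$. Outside them and their periodic copies, each approximating solution is uniformly $\rho$-close to some $u_Z$ with $|Z|\ge L/5$. By interpolation it is also close in $C^1$. So it has exactly one zero near each kink and no other, and $|v|+|\partial_xv|\ge c$. These properties pass to the limit and give the curves $\zeta_j$ outside the rectangles.

On the vertical sides of the $n$-th rectangle, $(-1)^{j_n}v\ge\frac12$. On its bottom there are two simple zeros, labeled $i_n$ and $j_n$. By Eq.(5.10) there is a multiple zero at time $t_n$. The number of zeros is even whenever all are simple. By Angenent's theorem, there are thus two simple zeros before $t_n$ and none afterwards. The two curves meet at time $t_n$, since otherwise $v(\cdot,t_n)$ would vanish on an interval. The strong maximum principle excludes any further zero in $I_n$ at that time. This proves 1) and 3). ∎

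## Appendix A

**Lemma A.1.** *There is a $q_0>0$ such that the following holds for every $a_0$. Let $V$ solve Eq.(1.1), with $V(0)=-1$ on $[-a_0,a_0]$ and $V(0)=1-q_0$ elsewhere. Then there is a $T_1$ such that $V\ge7/8$ for $t\ge T_1$.*

**Proof.** We use the subsolutions of Fife and McLeod [FM],
$$h\big(\pm x-R-Cq_0(1-e^{-t/2})\big)-q_0e^{-t/2}.$$
They are subsolutions for small $q_0$ and large $C$. Indeed, $1-3v^2\le-1$ near $v=\pm1$, and $h'$ is bounded below where $h$ is away from $\pm1$. For large $R$ they lie below $V$ initially. Hence, for some $R'$,
$$V(t)\ge h(|x|-R')-q_0e^{-t/2}.$$

The function $h(|x|-R')$ is the maximum of two stationary solutions. So the solution $\Psi$ starting from it increases to a stationary solution with limit 1 at both ends. By the first integral this limit is identically 1, and the convergence is uniform.

Choose $t''$ with $\Psi(t'')\ge15/16$. By Eq.(2.2), $V(t+t'')\ge15/16-q_0e^{t''-t/2}$, which proves the claim. ∎

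## Appendix B

Fix $\bar s$, and define
$$m_i(f)=\Big(2^{-i}\int_{\bar s-2^i}^{\bar s}|f|^{5/4}ds\Big)^{4/5},\qquad\mathcal N(f)=\sum_{i\in\mathbf Z}2^{i/4}m_i(f).$$
This norm is finite for bounded functions of compact support.

**Lemma B.1.** *The following hold with absolute constants:*

1) *$\int_{-\infty}^{\bar s}(\bar s-s)^{-3/4}|f|\,ds\le C\mathcal N(f)$.*
2) *Let $B\ge0$ be a self-adjoint operator in a Hilbert space, and let $\mathcal MF(s)=\int_0^sBe^{-(s-s')B}F(s')\,ds'$ for $s\ge0$. Then $\mathcal N(\|\mathcal MF\|)\le C\mathcal N(\|F\|)$.*
3) *For all $a\in\mathbf R$ and $\lambda>0$,*
$$\mathcal N\big((1+\lambda|s-a|)^{-1/2}\big)\le C\lambda^{-1/4},\qquad\mathcal N\big(|s-a|^{-3/4}\big)\le C|\bar s-a|^{-1/2}.$$

**Proof.** Statement 1) is Hölder's inequality on dyadic intervals.

For 2) we use de Simon's theorem [dS]: if $-B$ generates a bounded analytic semigroup on a Hilbert space $\mathcal H$, then $\mathcal M$ is bounded on $L^p(\mathbf R^+;\mathcal H)$ for $1<p<\infty$. The bound is uniform over self-adjoint $B\ge0$, as one sees by taking direct sums.

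To estimate $m_i(\|\mathcal MF\|)$, apply this theorem with $p=5/4$ to the part of $F$ supported after $\bar s-2^{i+1}$. For the earlier dyadic parts use $\|Be^{-sB}\|\le1/s$. This gives
$$m_i(\|\mathcal MF\|)\le C\sum_{l>i}m_l(\|F\|).$$
Multiply by $2^{i/4}$ and sum over $i$.

In 3), the means $m_i$ of the two functions are at most $C(1+\lambda2^i)^{-1/2}$ and $C\max\{2^i,|\bar s-a|\}^{-3/4}$ respectively. The second bound uses $\frac34\cdot\frac54<1$. Summation gives the claims. ∎
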